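\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{main}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Spf}{{\rm Spf}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\hei}{{\rm ht}}
\newcommand{\red}{{\rm red}}
\newcommand{\bi}{{\rm bi}}
\newcommand{\m}{{\rm m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Moduli spaces of polarized $p$-divisible groups]{A short proof of the structure theorems for moduli spaces of polarized $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Viehmann's theorems on the connected components, the irreducible components and the dimension of Rapoport-Zink spaces of principally polarized $p$-divisible groups. The arguments work directly with self-dual Dieudonn\'e lattices and apply to all Newton polygons.
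\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>2$. We write $W=W(k)$, $L=W[1/p]$, and $\sigma$ for the Frobenius. Let $\mathbb{X}$ be a principally polarized $p$-divisible group of height $2h>0$ over $k$. Its rational Dieudonn\'e module $(N,F)$ carries a symplectic form $\langle\cdot,\cdot\rangle$.

For a $W$-scheme $S$ on which $p$ is locally nilpotent, consider the pairs $(X,\rho)$ of a $p$-divisible group $X$ over $S$ and a quasi-isogeny $\rho$ from $\mathbb{X}$ to $X$ over the reduction of $S$ modulo $p$. We require that, locally on $S$, the polarization of $\mathbb{X}$ corresponds under $\rho$ to a $\mathbb{Q}_p^{\times}$-multiple of a principal polarization of $X$. Rapoport and Zink show that these pairs are classified by a formal scheme $\cM$ over $\Spf(W)$, whose underlying reduced scheme $\cM_{\red}$ is locally of finite type over $k$ (\cite{RZ}, Thm.~3.25). The group $J$ of symplectic similitudes of $N$ commuting with $F$ acts on it.

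We give new proofs of the three main results of Viehmann's paper \cite{polpdiv}. The first one describes the connected components.

\begin{main}\label{thmconn}
Let $\mathbb{X}_{\m}$ be the multiplicative part of $\mathbb{X}$. There is a bijection
$$\pi_0(\cM_{\red})\cong \left(GL_{\hei(\mathbb{X}_{\m})}(\mathbb{Q}_p)/GL_{\hei(\mathbb{X}_{\m})}(\mathbb{Z}_p)\right)\times\mathbb{Z}.$$
\end{main}

The second one concerns the irreducible components.

\begin{main}\label{thmirr}
The irreducible components of $\cM_{\red}$ form a single $J$-orbit.
\end{main}

For the third one, list the slopes of the simple summands of $N$ in increasing order as $m_j/(m_j+n_j)$, with $m_j$ and $n_j$ coprime. Put $m=\lfloor\frac12\sum_j\min\{m_j,n_j\}\rfloor$.

\begin{main}\label{thmdim}
Every irreducible component of $\cM_{\red}$ has dimension
\begin{equation}\label{gldim}
\frac12\left(\sum_j\frac{(m_j-1)(n_j-1)}{2}+\sum_{j<j'}m_jn_{j'}+m\right).
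\end{equation}
\end{main}

The proofs in \cite{polpdiv} build on the analogous theorems without polarization from \cite{modpdiv}. A self-dual lattice is viewed as an extension of lattices in smaller isocrystals, with a separate analysis if the number of supersingular summands is odd. The resulting equations are solved recursively in two systems of coordinates. Theorem \ref{thmconn} is then deduced from Theorem \ref{thmirr} and a set of generators of $J$.

Today the three theorems are also special cases of results on affine Deligne-Lusztig varieties. See \cite{CKV} for connected components, \cite{Hamacher} and \cite{Zhu} for the dimension, and \cite{HV} for irreducible components. Those proofs go through a reduction to superbasic elements of Levi subgroups. The locus where the $a$-invariant is $1$ can also be studied by Deligne-Lusztig reduction, using the results of He, Nie and Yu \cite{HNY} on elements with finite Coxeter part. For the supersingular case compare \cite{ST}.

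We use none of these results or reductions. After splitting off the slopes $0$ and $1$, each theorem has one direct argument.
\begin{itemize}
\item Given two different self-dual lattices, there is a projective line joining the first to a lattice which is closer to the second. This proves Theorem \ref{thmconn}, independently of the other two theorems.
\item A polarized Dieudonn\'e module with $a$-invariant $1$ has a normal form depending on a point of $W^h$. The straight line through two such points yields Theorem \ref{thmirr}.
\item A generator of such a module lies in one of countably many lattices on which the equations for self-duality satisfy the Jacobian criterion. Counting these equations gives Theorem \ref{thmdim}.
\end{itemize}
Apart from Dieudonn\'e theory, we quote the three results stated in Section \ref{secquoted}. The deepest is Oort's theorem on deformations to $a$-invariant at most $1$, which rests on \cite{dJO}. We do not reprove it. It is also an input of \cite{polpdiv} and plays the same role here: it shows that the locus $a=1$ is dense.

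Several ideas come from earlier work. From \cite{polpdiv} we take the restriction to $a=1$, and the description of self-duality by a volume condition and the pairings $\langle v,F^iv\rangle$ of a generator $v$. For supersingular $N$, the lattice $M(v)$ of Section \ref{secdim} is the smallest superspecial lattice containing $v$, as used by Li and Oort \cite{LO}. In that case Viehmann \cite{Vie26} studies the equations on this lattice in coordinates, also using Moore matrices and a Jacobian argument. Our normal form is a variant of the one in Oort's Cayley-Hamilton method \cite{Oort00}. It is a symplectic instance of Steinberg's cross-section, whose Newton strata are determined for unramified groups by Nie \cite{Nie}. The proof of Theorem \ref{thmconn} is modelled on Kneser's neighbouring lattices \cite{Kneser} and on the chains of lines in affine Springer fibers of Kazhdan and Lusztig \cite{KL}.

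Section \ref{secnot} contains the quoted results and the reduction to the bi-infinitesimal case. In Sections \ref{secdense} and \ref{secpoints} we consider the locus $a=1$ and the generators of its points. Theorems \ref{thmirr}, \ref{thmdim} and \ref{thmconn} are proved in Sections \ref{secirr}, \ref{secdim} and \ref{secconn}. The last section depends only on Section \ref{secnot}.

\section{Notation and first reductions}\label{secnot}

\subsection{Dieudonn\'e lattices}\label{seclat}
All our assertions are topological, so we freely replace $k$-schemes by their perfections. Let $R$ be a perfect $k$-algebra. A Dieudonn\'e module over $R$ is a finite projective $W(R)$-module with a $\sigma$-linear operator $F$ and a $\sigma^{-1}$-linear operator $V$ such that $FV=VF=p$. By a theorem of Gabber (\cite{Lau}, Thm.~D), the Dieudonn\'e functor is an equivalence between $p$-divisible groups and Dieudonn\'e modules over $R$. Principal polarizations correspond to perfect alternating forms with
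\begin{equation}\label{gladj}
\langle x,Fy\rangle=\sigma\langle Vx,y\rangle,\qquad\text{or equivalently}\qquad \langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle.
\end{equation}
We call a Dieudonn\'e module with such a form polarized.

Thus $\cM_{\red}(R)$ is the set of Dieudonn\'e lattices $\Lambda\subset N\otimes_WW(R)$ with $\Lambda^{\vee}=p^{\kappa}\Lambda$ for a locally constant function $\kappa$. Here $\Lambda^\vee$ denotes the dual lattice. Let $\cM^0\subset\cM_{\red}$ be the open and closed subscheme where $\kappa=0$, and let $J^0=J\cap Sp(N)$.

An element of $W(R)[1/p]$ is integral at a point of $\Spec(R)$ if and only if its finitely many Teichm\"uller coordinates of negative index vanish there. Hence an inclusion between families of lattices, or of a section in a family of lattices, is a closed condition and can be checked on geometric points. The locus where $\Lambda$ lies between two fixed lattices is of finite type (\cite{RZ}, 2.22). For a lattice $M\subset N$ we view $M/p^nM$ as an affine space of dimension $2hn$, using Witt coordinates.

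Let $\nu:[0,2h]\rightarrow\mathbb{R}$ be the Newton polygon of $N$. It is convex and satisfies
\begin{equation}\label{glsym}
\nu(0)=0,\qquad \nu\geq 0,\qquad \nu(h+i)=\nu(h-i)+i\quad(0\leq i\leq h).
\end{equation}

\subsection{Quoted results}\label{secquoted}
The first result is the classical rule for computing slopes (see \cite{Demazure}, Ch.~IV, or \cite{Kedlaya}, Ch.~14).

\begin{theorem}\label{thmnp}
Let $u,Fu,\dotsc,F^{n-1}u$ be a basis of an isocrystal over an algebraically closed field, and let $\sum_{r=0}^nb_rF^{n-r}u=0$ with $b_0=1$. Then the Newton polygon is the lower convex hull of the points $(r,v_p(b_r))$.
\end{theorem}

The second is \cite{CS}, Lemma 4.3.15. It is a version of the constancy theorem of Oort and Zink (\cite{OZ}, Cor.~3.2), which is used in \cite{polpdiv}.

\begin{theorem}\label{thmconst}
Let $R$ be a perfect strictly henselian local ring. Passing to the special fiber is an equivalence from $p$-divisible groups over $R$ with constant Newton polygon, up to isogeny, to $p$-divisible groups over the residue field, up to isogeny.
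\end{theorem}

The third is due to Oort (\cite{Oort01}, Section 3; see also \cite{CO}, Section 7). The $a$-invariant of a $p$-divisible group is the dimension of $\Lambda/(F\Lambda+V\Lambda)$, where $\Lambda$ is its Dieudonn\'e module over a perfect extension of the base field.

\begin{theorem}\label{thmoort}
Every principally polarized $p$-divisible group over $k$ has a principally polarized deformation over $k[[t]]$ with constant Newton polygon whose generic fiber has $a$-invariant at most $1$.
\end{theorem}

\subsection{Splitting off the slopes $0$ and $1$}
Write $N=N_0\oplus N_{\bi}\oplus N_1$, where $N_0$ and $N_1$ are the parts of slope $0$ and $1$. These two summands are isotropic, dual to each other, orthogonal to $N_{\bi}$, and of dimension $\hei(\mathbb{X}_{\m})$. Let $\mathcal{L}$ be the set of $\mathbb{Z}_p$-lattices in $N^{F=1}$. This is the coset space occurring in Theorem \ref{thmconn}.

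\begin{lemma}\label{lemred}
The map $\cM_{\red}\rightarrow\mathcal{L}\times\mathbb{Z}$, $\Lambda\mapsto(\Lambda^{F=1},\kappa)$, is locally constant and $J$-equivariant, and $J$ acts transitively on its target. For $\Gamma\in\mathcal{L}$, the fiber over $(\Gamma,0)$ is homeomorphic to the space $\cM^0$ attached to $N_{\bi}$.
\end{lemma}

\begin{proof}
At a geometric point, the Fitting decompositions for $F$ and $V$ give $\Lambda=\Lambda_0\oplus\Lambda_{\bi}\oplus\Lambda_1$. So the three projectors preserve every family of Dieudonn\'e lattices. At each point $\Lambda_0$ is spanned by $\Lambda^{F=1}$, and $\Lambda_1$ is determined by $\Lambda_0$ and $\kappa$. On a quasi-compact open subset $\Lambda^{F=1}$ lies between two fixed lattices. It therefore takes finitely many values, each on a closed subset. This gives local constancy and the description of the fibers. Equivariance is clear.

The group $GL(N^{F=1})$ embeds in $J^0$, acting on $N_0$, contragrediently on $N_1$, and trivially on $N_{\bi}$. It remains to find an element of $J$ with multiplier $-p$. Take $-p$ on the slopes less than $\frac12$ and the identity on the slopes greater than $\frac12$. If the part of slope $\frac12$ is nonzero, then $\langle x,Fy\rangle$ is a nondegenerate skew-hermitian form on its $\mathbb{Q}_{p^2}$-structure $N^{F=V}$, and so has an anisotropic vector. By induction this part is an orthogonal sum of planes $Lx\oplus LFx$ with $F^2x=px$. On each of them take the linear map $x\mapsto Fx$, $Fx\mapsto px$.
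\end{proof}

Summands of slope $0$ or $1$ do not contribute to (\ref{gldim}). If $N_{\bi}=0$, the fibers in the lemma are points and all three theorems follow. \emph{From now on we assume that $N=N_{\bi}\neq0$}, so that $F$ and $V$ are topologically nilpotent. By the lemma it suffices to prove that $\cM^0$ is connected, that $J^0$ is transitive on its irreducible components, and that its dimension is (\ref{gldim}).

\section{The open subscheme $\cS_1$}\label{secdense}

The $a$-invariant is positive and upper semicontinuous on $\cM^0$. Let $\cS_1\subseteq\cM^0$ be the open subscheme where it equals $1$. The following lemma turns abstract deformations into deformations inside $\cM^0$. We use it here and in Section \ref{secirr}.

\begin{lemma}\label{lemlift}
Let $R$ be a perfect local $k$-algebra with residue field $k$, contained in an algebraically closed field $\Omega$. Let $P$ be a polarized Dieudonn\'e module over $R$ with constant Newton polygon, whose special fiber is isomorphic to $\Lambda\in\cM^0(k)$. Then there is a point of $\cM^0(\Omega)$ which specializes to $\Lambda$ and is isomorphic to $P_{\Omega}$ as a polarized Dieudonn\'e module.
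\end{lemma}

\begin{proof}
The henselization $R'$ of $R$ is ind-\'etale and faithfully flat over $R$. So it is perfect, and $R\rightarrow\Omega$ extends to $R'$. By Theorem \ref{thmconst}, the isomorphism $P_k[1/p]\cong N$ lifts to $P_{R'}[1/p]\cong N\otimes_WW(R')$. The forms on the two sides define two quasi-isogenies from $P_{R'}$ to its dual. They agree on the special fiber, so they are equal by the same theorem. Thus $P_{R'}$ defines a morphism $\Spec(R')\rightarrow\cM^0$ sending the closed point to $\Lambda$. Restrict it to $\Spec(\Omega)$.
\end{proof}

\begin{corollary}\label{cordense}
$\cS_1$ is dense in $\cM^0$.
\end{corollary}

\begin{proof}
For $\Lambda\in\cM^0(k)$, apply the lemma to the deformation of Theorem \ref{thmoort}, over the perfection of $k[[t]]$.
\end{proof}

\section{Generators of Dieudonn\'e lattices}\label{secpoints}

For $v\in N$ and $i\in\mathbb{Z}$ put $\psi_i(v)=\langle v,F^iv\rangle$. By (\ref{gladj}),
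\begin{equation}\label{glpsi}
\langle F^iv,F^jv\rangle=p^i\sigma^i(\psi_{j-i}(v))\qquad\text{and}\qquad\langle v,V^iv\rangle=-\sigma^{-i}(\psi_i(v)).
\end{equation}
We call $v$ cyclic if the vectors
$$V^{h-1}v,\dotsc,Vv,\ v,\ Fv,\dotsc,F^hv$$
form a basis of $N$. In that case we write $\Lambda(v)$ for their $W$-span. A generator of $\Lambda\in\cS_1(k)$ is an element of $\Lambda\setminus(F\Lambda+V\Lambda)$.

\begin{lemma}\label{lemgen}
\begin{enumerate}
\item Let $v$ be a generator of $\Lambda\in\cS_1(k)$. Then $v$ is cyclic, $\Lambda=\Lambda(v)$, and $V^hv,\dotsc,v,\dotsc,F^{h-1}v$ is also a basis of $\Lambda$. Moreover $\psi_h(v)\in W^{\times}$, and $\psi_i(v)\in pW$ for $i>h$.
\item Let $v\in N$ be cyclic. Then $\Lambda(v)$ is a Dieudonn\'e lattice with $a$-invariant $1$. If $\psi_1(v),\dotsc,\psi_h(v)\in W$, then $\Lambda(v)\subseteq\Lambda(v)^{\vee}$.
\end{enumerate}
\end{lemma}

\begin{proof}
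(1) The operator $F$ is nilpotent on the $h$-dimensional space $\Lambda/V\Lambda$, and $v$ spans its cokernel. Hence $v,\dotsc,F^{h-1}v$ is a basis of $\Lambda/V\Lambda$, and $F^hv\in V\Lambda$. The same holds with $F$ and $V$ interchanged. The bijections $F:\Lambda/V\Lambda\rightarrow F\Lambda/p\Lambda$ and $V:\Lambda/F\Lambda\rightarrow V\Lambda/p\Lambda$ now give the two bases of $\Lambda$.

Modulo $p$, both $F\Lambda$ and $V\Lambda$ are isotropic, so $F^hv\in F\Lambda\cap V\Lambda$ is orthogonal to $F\Lambda+V\Lambda$. As $F^hv\notin p\Lambda$, its pairing with $v$ is a unit. Finally $F^{h+1}v\in FV\Lambda=p\Lambda$.

(2) Apply Theorem \ref{thmnp} to $u=F^{-h}v$. We get $\sum_{r=0}^{2h} b_rF^{h-r}v=0$ with $v_p(b_r)\geq\nu(r)\geq\max\{0,r-h\}$, and with equality for $r=0$ and $r=2h$. This is a $W$-linear relation between $F^hv,\dotsc,v,\dotsc,V^hv$ whose outer coefficients are units. So $\Lambda(v)$ contains $V^hv$ and $F^{h+1}v$, and is the Dieudonn\'e module generated by $v$. If $\psi_1(v),\dotsc,\psi_h(v)\in W$, then $v\in\Lambda(v)^{\vee}$ by (\ref{glpsi}). Since $\Lambda(v)^{\vee}$ is stable under $F$ and $V$, it contains $\Lambda(v)$.
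\end{proof}

We solve all equations in the $\psi_i$ with the following form of Hensel's lemma.

\begin{lemma}\label{lemhensel}
Let $M\subset N$ be a lattice. For $1\leq i\leq h$ let $\beta_i:M\times M\rightarrow W$ be linear in the first and $\sigma^i$-linear in the second variable, and put $q_i(v)=\beta_i(v,v)$. Let $U\subseteq M$ be the preimage of an open subset of $M/pM$. Assume that for each $v\in U$ the linear forms $\beta_i(\cdot,v)$ are linearly independent modulo $p$.
\begin{enumerate}
\item For $v\in U$, the map $(q_1,\dotsc,q_h)$ sends $v+pM$ onto $\prod_i(q_i(v)+pW)$.
\item Let $n\geq1$ and $0\leq d_1,\dotsc,d_h\leq n$. The subset of $U/p^nM$ defined by $q_i\equiv0\pmod{p^{d_i}}$ for all $i$ is empty or of dimension $2hn-\sum_id_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in U$, $x\in M$ and $r\geq1$ we have
$$q_i(v+p^rx)\equiv q_i(v)+p^r\ell_i(x)\pmod{p^{r+1}},\qquad \ell_i(x)=\beta_i(x,v)+\beta_i(v,x).$$
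Consider $q=(q_i)$ and $\ell=(\ell_i)$ modulo $p$, as polynomial maps $M/pM\rightarrow k^h$. Since $\sigma^i$ has derivative zero, the differential of $q$ at $v$ and that of $\ell$ are both the surjection $x\mapsto(\beta_i(x,v))_i$. So $q$ is smooth on $U/pM$, and $\ell$ is a surjective homomorphism of algebraic groups. Now (1) follows by successive approximation.

For (2), let $Z_r\subseteq U/p^rM$ be defined by $q_i\equiv0\pmod{p^{\min\{r,d_i\}}}$ for all $i$. By smoothness, $Z_1$ is empty or of dimension $2h-\#\{i\mid d_i>0\}$. By the surjectivity of $\ell$, all fibers of $Z_{r+1}\rightarrow Z_r$ are nonempty of dimension $2h-\#\{i\mid d_i>r\}$. Adding these numbers gives $\dim Z_n$.
\end{proof}

\section{Irreducible components}\label{secirr}

Let $R$ be a perfect $k$-algebra and $\alpha=(\alpha_0,\dotsc,\alpha_{h-1})\in W(R)^h$. Take the free $W(R)$-module with symplectic basis $e_0,\dotsc,e_{h-1},f_0,\dotsc,f_{h-1}$, where $\langle e_i,f_j\rangle=\delta_{ij}$. Define $F$ on it by
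\begin{equation}\label{glnf}
\begin{aligned}
Fe_{i-1}&=e_i, & Ff_{i-1}&=p(f_i+\alpha_ie_0)\qquad(0<i<h),\\
Fe_{h-1}&=f_0+\textstyle\sum_{i=0}^{h-1}\alpha_ie_i,\qquad & Ff_{h-1}&=-pe_0.
\end{aligned}
\end{equation}
The vectors $Fe_i$ and $p^{-1}Ff_i$ again form a symplectic basis. So this is a polarized Dieudonn\'e module, which we call $P(\alpha)$.

The right column of (\ref{glnf}) says that $f_{h-1}=-Ve_0$ and $f_{i-1}=V(f_i+\alpha_ie_0)$. Hence $V^he_0,\dotsc,F^{h-1}e_0$ is a basis, and
$$(F^h+V^h)e_0=\alpha_0e_0+\sum_{i=1}^{h-1}(\alpha_iF^i+V^i\alpha_i)e_0.$$
By Theorem \ref{thmnp}, the Newton polygon of $P(\alpha)$ at a geometric point is therefore the lower convex hull of the points
\begin{equation}\label{glhull}
(0,0),\quad(2h,h),\quad(h-i,v_p(\alpha_i)),\quad(h+i,v_p(\alpha_i)+i)\qquad(0\leq i<h).
\end{equation}

\begin{proposition}\label{propnf}
Every $\Lambda\in\cS_1(k)$ is isomorphic, as a polarized Dieudonn\'e module, to $P(\alpha)$ for some $\alpha\in W^h$.
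\end{proposition}

\begin{proof}
We first find a generator $v$ with
\begin{equation}\label{glnorm}
\psi_1(v)=\dotsb=\psi_{h-1}(v)=0,\qquad\psi_h(v)=1.
\end{equation}
Start with any generator. As $\psi_h(cv)=c\,\sigma^h(c)\psi_h(v)$, we may assume that $\psi_h(v)\equiv1\pmod p$. For $c\in W$ and $i,j\geq1$ we have
$$\psi_i(v+cF^jv)\equiv\psi_i(v)+\sigma^i(c)\psi_{i+j}(v)\pmod p.$$
By Lemma \ref{lemgen}(1), a suitable $c$ makes $\psi_{h-j}$ vanish modulo $p$ and leaves the $\psi_i$ with $i>h-j$ unchanged modulo $p$. Doing this for $j=1,\dotsc,h-1$ gives (\ref{glnorm}) modulo $p$. For any generator $v$, the vectors $Fv,\dotsc,F^hv$ are part of a basis of $\Lambda=\Lambda^\vee$. So Lemma \ref{lemhensel}(1) applies with $M=\Lambda$ and $\beta_i(x,y)=\langle x,F^iy\rangle$, and gives (\ref{glnorm}).

Put $e_i=F^iv$ for $0\leq i<h$. By (\ref{glpsi}) and Lemma \ref{lemgen}(1), the span of the $e_i$ and the span of $Vv,\dotsc,V^hv$ are complementary isotropic submodules of $\Lambda$. Let $(f_i)$ be the basis of the second one that is dual to $(e_i)$. By (\ref{glpsi}) we have $\langle e_i,F^hv\rangle=\delta_{i0}$ and $\langle e_i,Vv\rangle=-\delta_{i,h-1}$. This gives the second row of (\ref{glnf}) and defines $\alpha$.

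Let $0<i<h$. Then $Ff_{i-1}$ lies in the span of $v,\dotsc,V^{h-1}v$, hence in the span of $e_0$ and the $f_j$. By (\ref{gladj}) it is orthogonal to $e_0=-p^{-1}Ff_{h-1}$, and $\langle e_j,Ff_{i-1}\rangle=\langle Fe_{j-1},Ff_{i-1}\rangle=p\delta_{ij}$ for $j>0$. So $Ff_{i-1}=pf_i+ce_0$ for some $c$. Finally $0=\langle Fe_{h-1},Ff_{i-1}\rangle=p\alpha_i-c$.
\end{proof}

\subsection{Proof of Theorem \ref{thmirr}}
Let $C_0$ and $C_1$ be irreducible components of $\cM^0$. For $s=0,1$, Corollary \ref{cordense} allows us to choose $\Lambda_s\in\cS_1(k)$ lying on $C_s$ and on no other component. Write $\Lambda_s\cong P(\alpha^{(s)})$ and put
$$\alpha=\alpha^{(0)}+[t]\,(\alpha^{(1)}-\alpha^{(0)})\in W(k[t])^h.$$
Let $\Omega$ be an algebraic closure of $k(t)$. In $W(\Omega)$ we have
$$v_p(\alpha_i)=\min\{v_p(\alpha_i^{(0)}),v_p(\alpha_i^{(1)})\}.$$
Indeed, $\geq$ is clear, and $\leq$ follows by specializing to $t=0$ and $t=1$. Both $P(\alpha^{(s)})$ have Newton polygon $\nu$. By (\ref{glhull}), so does $P(\alpha)_{\Omega}$.

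Apply Lemma \ref{lemlift} to $P(\alpha)$ over the perfection of $k[t]_{(t-s)}$. We obtain points $\eta_0,\eta_1\in\cM^0(\Omega)$, both isomorphic to $P(\alpha)_{\Omega}$, such that $\eta_s$ specializes to $\Lambda_s$. In particular, $C_s$ is the only component containing $\eta_s$. An isomorphism between the polarized Dieudonn\'e modules $\eta_0$ and $\eta_1$ is a symplectic automorphism $j$ of the isocrystal $N\otimes_WW(\Omega)$. By the Dieudonn\'e-Manin classification, every endomorphism of this isocrystal is defined over $L$. So $j\in J^0$, and $j\eta_0=\eta_1$ implies $jC_0=C_1$.\qed

\section{The dimension}\label{secdim}

For $-h<i\leq h$ put $d_i=\lfloor\nu(h-i)\rfloor$. For a cyclic vector $v$ define a lattice $M(v)$ by
$$M(v)^{\vee}=\bigoplus_{-h<i\leq h}W\,p^{d_i}F^iv.$$
We have $d_h=0$, and $p^{d_{-i}}F^{-i}=p^{d_i}V^i$ for $0\leq i<h$ by (\ref{glsym}). Therefore
\begin{equation}\label{gldelta}
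M(v)^{\vee}\subseteq\Lambda(v)\quad\text{has colength}\quad\delta=d_0+2(d_1+\dotsb+d_h).
\end{equation}

\begin{proposition}\label{prophull}
As $v$ runs through the generators of all $\Lambda\in\cS_1(k)$, only countably many lattices $M=M(v)$ occur. Each of them satisfies $p^{d_i}F^iM\subseteq M^{\vee}$ for $-h<i\leq h$.
\end{proposition}

\begin{proof}
We describe $M(v)$ in terms of eigenvectors of $F$. For $1\leq j\leq2h$ let $s_j=\nu(j)-\nu(j-1)$ be the slopes, and let $e$ be a common denominator. Let $\pi^e=p$, $E=\mathbb{Q}_p(\pi)$, $W'=W[\pi]$ and $L'=L(\pi)$, with $\sigma(\pi)=\pi$. We write $p^{\lambda}$ for $\pi^{e\lambda}$. By the Dieudonn\'e-Manin classification,
$$N'=L'\otimes_LN=\bigoplus_{\lambda}L'\otimes_EH_{\lambda},\qquad H_{\lambda}=\{u\in N'\mid Fu=p^{\lambda}u\}.$$
By (\ref{gladj}), the pairing between $H_{\lambda}$ and $H_{\lambda'}$ has values in $E$ if $\lambda+\lambda'=1$, and vanishes otherwise.

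\emph{Step 1: a basis of eigenvectors.} The $\lambda$-component of $v$ defines an $E$-linear map from the dual space $H_{\lambda}^*$ to $L'$. It is injective, because a linear form in its kernel kills all $F^iv$. So the preimage of $W'$ is an $\mathcal{O}_E$-lattice in $H_{\lambda}^*$. Choose a basis of this lattice for each $\lambda$, and take the dual bases. We obtain a basis $u_1,\dotsc,u_{2h}$ of $N'$ with $u_j\in H_{s_j}$. Writing $v=\sum_jx_ju_j$, we have for each $\lambda$ and all $y_j\in E$
\begin{equation}\label{glprim}
\sum_{s_j=\lambda}y_jx_j\in W'\quad\Longleftrightarrow\quad y_j\in\mathcal{O}_E\text{ for all $j$ with }s_j=\lambda.
\end{equation}
In particular the $x_j$ lie in $W'$, and the residues $\bar{x}_j\in k$ belonging to one slope are linearly independent over $\mathbb{F}_p$. Put
$$c_j=\nu(j)+(h-j)s_j,\qquad M'=\bigoplus_jW'u_j,\qquad C'=\bigoplus_jW'p^{c_j}u_j.$$
For $0\leq r<2h$ we have
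$$p^{\nu(r)}F^{h-r}u_j=p^{\varepsilon(r,j)}\cdot p^{c_j}u_j,\qquad\varepsilon(r,j)=\nu(r)-\nu(j)-(r-j)s_j.$$
Since $\nu$ is convex, $\varepsilon(r,j)\geq0$. Hence
\begin{equation}\label{glincl}
p^{\nu(r)}F^{h-r}M'\subseteq C'.
\end{equation}

\emph{Step 2: the vectors $p^{\nu(r)}F^{h-r}v$ with $0\leq r<2h$ form a basis of $C'$.} Their coordinates in the basis $(p^{c_j}u_j)$ form the matrix
$$\left(p^{\varepsilon(r,j)}\sigma^{h-r}(x_j)\right)_{r,j}.$$
To each maximal interval $[r_0,r_1]$ on which $\nu$ is linear, attach the block of rows $r_0\leq r<r_1$ and the block of columns $r_0<j\leq r_1$. For such a column $j$, we have $\varepsilon(r,j)=0$ exactly when $r_0\leq r\leq r_1$. So modulo $\pi$ the matrix is block triangular, and its diagonal blocks are the Moore matrices $(\sigma^{h-r}(\bar{x}_j))$. These are invertible because the $\bar{x}_j$ in one block are linearly independent over $\mathbb{F}_p$.

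\emph{Step 3: $M'$ is the dual of $C'$.} By Step 2 and (\ref{glsym}), $C'$ is contained in the self-dual lattice $\Lambda'=W'\otimes_W\Lambda$. Thus
$$\sum_lx_l\langle u_l,p^{c_j}u_j\rangle=\langle v,p^{c_j}u_j\rangle\in W'.$$
The pairings on the left lie in $E$ and vanish unless $s_l=1-s_j$. By (\ref{glprim}) they are integral. This shows that $M'\subseteq(C')^{\vee}$.

To prove equality, put $\vol(g\Lambda')=v_p(\det g)$ for $g\in GL(N')$. Dual lattices have opposite volumes. Step 2 and $\Lambda=\Lambda(v)$ give
$$\vol(C')=\sum_{r=0}^{2h-1}\nu(r)-\frac{h(h-1)}{2}.$$
Summation by parts, with $\nu(2h)=h$, gives
$$\sum_jc_j=\Big(\sum_{r=0}^{2h-1}\nu(r)+h\Big)+\Big(\sum_{r=0}^{2h-1}\nu(r)-h^2\Big)=2\,\vol(C').$$
So $\vol(M')=\vol(C')-\sum_jc_j=-\vol(C')$, and $M'=(C')^{\vee}$.

\emph{Step 4: conclusion.} By Steps 2 and 3, a vector $x\in N$ lies in $M'$ if and only if $v_p\langle x,F^iv\rangle\geq-\nu(h-i)$ for $-h<i\leq h$. As $v_p(L^\times)=\mathbb{Z}$, this says that $M(v)=N\cap M'$. The lattice $M'$ is determined by one $\mathcal{O}_E$-lattice in each $H_{\lambda}$, and there are only countably many of those. Finally, for $x,y\in M(v)$, Step 3 and (\ref{glincl}) give $v_p\langle x,F^iy\rangle\geq-\nu(h-i)$, and hence $\langle x,p^{d_i}F^iy\rangle\in W$.
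\end{proof}

\subsection{Proof of Theorem \ref{thmdim}}
By Theorem \ref{thmirr} all components have the same dimension, and by Corollary \ref{cordense} it equals $\dim\cS_1$. To compute it we may enlarge $k$, and so assume that $k$ is uncountable.

Fix a lattice $M=M(v_0)$ as in Proposition \ref{prophull}. Since $\Lambda(v_0)$ is self-dual, (\ref{gldelta}) shows that $M^{\vee}\subseteq\Lambda(v_0)\subseteq M$, each inclusion having colength $\delta$. Let
\begin{align*}
U&=\{v\in M\mid (p^{d_i}F^iv)_{-h<i\leq h}\text{ is a basis of }M^{\vee}\},\\
Z&=\{v\in U\mid \psi_1(v),\dotsc,\psi_h(v)\in W\}.
\end{align*}
Then $v_0\in Z$. By the proposition, $U$ is the preimage of an open subset of $M/pM$, and the forms $\beta_i(x,y)=\langle x,p^{d_i}F^iy\rangle$ with $1\leq i\leq h$ are integral on $M$. By the definition of $U$ they satisfy the hypothesis of Lemma \ref{lemhensel}, and $Z$ is given by $q_i\equiv0\pmod{p^{d_i}}$. Choose $n\geq\max\{1,d_1,\dotsc,d_h\}$ with $p^nM\subseteq M^{\vee}$. Then
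$$\dim Z/p^nM=2hn-(d_1+\dotsb+d_h).$$

Let $v\in Z$. By Lemma \ref{lemgen}(2) we have $M^{\vee}\subseteq\Lambda(v)\subseteq\Lambda(v)^{\vee}\subseteq M$. By (\ref{gldelta}) the outer inclusions both have colength $\delta$. So $\Lambda(v)$ is self-dual and lies in $\cS_1(k)$. Conversely, if some $\Lambda\in\cM^0(k)$ contains $v\in U$, then $v\in Z$ and $\Lambda(v)\subseteq\Lambda$, so $\Lambda=\Lambda(v)$. Now consider the closed subset
$$T=\{(\Lambda,v)\in\cM^0\times U/p^nM\mid M^{\vee}\subseteq\Lambda\subseteq M,\ v\in\Lambda/p^nM\},$$
which is of finite type by Section \ref{seclat}. We have just seen that its second projection is a bijection onto $Z/p^nM$. Each nonempty fiber of its first projection is open in some $\Lambda/p^nM$, an affine space of dimension $2hn-\delta$. The image of the first projection is therefore a constructible subset $\cS_M\subseteq\cS_1$ of dimension
$$\delta-(d_1+\dotsb+d_h)=d_0+\dotsb+d_h=\sum_{r=1}^h\lfloor\nu(r)\rfloor=:D.$$
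It contains $\Lambda(v_0)$. Thus countably many sets $\cS_M$ cover $\cS_1(k)$. As $k$ is uncountable, $\dim\cS_1=D$.

It remains to identify $D$ with (\ref{gldim}). We compute $\Sigma=\sum_{r=1}^{2h}\lfloor\nu(r)\rfloor$ in two ways. The symmetry (\ref{glsym}) gives $\lfloor\nu(h)\rfloor=m$ and
$$\Sigma=2D-m+\frac{h(h+1)}{2}.$$
On the other hand, since $m_j$ and $n_j$ are coprime, the segment of $\nu$ belonging to the $j$th simple summand contributes
$$(m_j+n_j)\sum_{j'<j}m_{j'}+\frac{(m_j-1)(n_j-1)}{2}+\frac{m_j(m_j+1)}{2}$$
to $\Sigma$. Using $\sum_jm_j=h$ we obtain
$$\Sigma=\sum_j\frac{(m_j-1)(n_j-1)}{2}+\sum_{j<j'}m_jn_{j'}+\frac{h(h+1)}{2}.$$
Comparing the two expressions proves the theorem.\qed

\section{Connected components}\label{secconn}

By Lemma \ref{lemred}, Theorem \ref{thmconn} is a consequence of the following more precise statement. Recall that all slopes of $N$ lie strictly between $0$ and $1$.

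\begin{theorem}
Any two points $\Lambda,\Lambda'\in\cM^0(k)$ are joined by a chain of images of the perfect projective line. In particular, $\cM^0$ is connected.
\end{theorem}

\begin{proof}
We use induction on the length of $\Lambda'/(\Lambda\cap\Lambda')$. If it is zero, then $\Lambda'=\Lambda$ by self-duality. Otherwise the commuting nilpotent operators $F$ and $V$ on this quotient have a nonzero common kernel. So there is an $x\in\Lambda'\setminus\Lambda$ with $Fx,Vx\in\Lambda$, and then also $px\in\Lambda$. Put
$$\Lambda^+=\Lambda+Wx,\qquad\Lambda^-=(\Lambda^+)^{\vee}.$$
Both inclusions $\Lambda^-\subset\Lambda\subset\Lambda^+$ have colength one.

We claim that $\langle y,Fz\rangle=\sigma\langle Vy,z\rangle$ lies in $W$ for all $y,z\in\Lambda^+$. This holds if $y\in\Lambda$, because $Fz\in\Lambda$. It holds if $z\in\Lambda$, because $Vy\in\Lambda$. It holds if $y=z=x$, because $x,Fx\in\Lambda'$. The claim follows. It means that $F$ and $V$ map $\Lambda^+$ into $\Lambda^-$.

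Hence $\Lambda^+/\Lambda^-$ is a two-dimensional $k$-vector space, and the preimage of each line in it is a Dieudonn\'e lattice. Such a lattice is contained in its dual, since the form is alternating. It has the same volume as $\Lambda$, so it is self-dual. Let $y,z\in\Lambda^+$ lift a basis of $\Lambda^+/\Lambda^-$. The two families of lattices generated by $\Lambda^-$ and $y+[t]z$, respectively by $\Lambda^-$ and $[t^{-1}]y+z$, glue to a morphism from the perfection of $\mathbb{P}^1$ to $\cM^0$. Its image contains $\Lambda$ and $\Lambda''=\Lambda^-+Wx$.

Dualizing $\Lambda^+\subseteq\Lambda+\Lambda'$ gives $\Lambda\cap\Lambda'\subseteq\Lambda^-$. So $\Lambda''\cap\Lambda'$ contains both $\Lambda\cap\Lambda'$ and $x$, and the induction hypothesis applies to $\Lambda''$ and $\Lambda'$.
\end{proof}

\end{document}
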